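\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Spectral stability of Dirac--Coulomb solitary waves\\
and instability of Dirac--Klein--Gordon solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Dirac field in three dimensions which is bound by its own electrostatic or scalar field. The two systems have the same nonrelativistic limit, and only the second has the $\mathbf{SU}(1,1)$ symmetry. We prove that the weakly relativistic ground states of the Dirac--Coulomb system are spectrally stable, with no symmetry imposed on the perturbations. We then prove that every spherically symmetric solitary wave of the Dirac--Klein--Gordon system with a massless scalar field is linearly unstable, at every frequency $\omega\in(0,m)$. Its linearization has infinitely many unstable eigenvalues, which accumulate at the embedded thresholds $\pm\jj(m+\omega)$. For the weakly relativistic ground states the instability persists when the scalar field has a small mass. Thus the $\mathbf{SU}(1,1)$ symmetry is neither necessary nor sufficient for spectral stability.
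\end{abstract}

\section{Introduction}

This article deals with the stability of solitary waves in the Dirac--Coulomb system
\begin{equation}\label{dc}
\jj\p_t\psi=D_m\psi-\Phi\psi,\qquad -\Delta\Phi=\psi^*\psi,
\end{equation}
and in the Dirac--Klein--Gordon system
\begin{equation}\label{dkg}
\jj\p_t\psi=D_m\psi-\Phi\beta\psi,\qquad(\p_t^2-\Delta+M^2)\Phi=\psi^*\beta\psi,\qquad M\ge0.
\end{equation}
Here $x\in\R^3$, $\psi(t,x)\in\C^4$, $\Phi(t,x)\in\R$, and, with $\sigma_j$ the Pauli matrices,
\[
D_m=-\jj\bm\alpha\cdot\nabla+m\beta,\qquad m>0,\qquad
\alpha_j=\begin{bmatrix}0&\sigma_j\\\sigma_j&0\end{bmatrix},\qquad
\beta=\begin{bmatrix}I_2&0\\0&-I_2\end{bmatrix}.
\]
System \eqref{dc} is the Dirac--Maxwell system with the magnetic field omitted, written for the charge-conjugate spinor $\psi^C$. The conjugation reverses the sign of the potential and of the frequency. A solitary wave $\phi(x)e^{-\jj\omega t}$ is called \emph{spectrally stable} if the spectrum of the linearization at it lies on the imaginary axis, and \emph{linearly unstable} otherwise.

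The Dirac energy is unbounded from both sides, so stability does not follow from a minimization property. For the Soler model, spectral stability of small waves was proved in \cite{BC19}. That proof uses the $\mathbf{SU}(1,1)$ symmetry $\psi\mapsto A\psi+B\psi^C$, $|A|^2-|B|^2=1$ \cite{Gal,BC18}, which keeps the embedded eigenvalues $\pm2\omega\jj$ on the imaginary axis. Boussa\"id, Cacciapuoti, Carlone, Comech, Noja, and Posilicano \cite{point} asked how stability is related to this symmetry, having in mind the electromagnetic interaction, which lacks it. In a one-dimensional model with the nonlinearity supported at a point, they found one symmetry-breaking perturbation which keeps the waves stable and another which does not.

Systems \eqref{dc} and \eqref{dkg} pose the same question in three dimensions. The second has the symmetry \cite{BC18} and the first does not. For $M=0$ both reduce, as $\omega\to m$, to the Choquard equation, whose ground state is stable. Stability of the Dirac--Coulomb waves was put forward in \cite{CZ} on the basis of this limit; see also \cite{CS} and the comments in \cite{BCK}. To our knowledge it has not been proved. Solitary waves of \eqref{dkg} were constructed in \cite{EGS} and studied numerically in \cite{CRR}. We know of no theorem which decides their stability.

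In Section~\ref{sect-model} we describe the solitary waves and state the results. They are the opposite of what the symmetry suggests.
\begin{itemize}
\item The ground states of \eqref{dc} are spectrally stable for all $\omega$ close to $m$ (Theorem~\ref{thm-stable}).
\item For $M=0$, every spherically symmetric solitary wave of \eqref{dkg} with $0<\omega<m$ is linearly unstable, whatever its amplitude and number of nodes. The weakly relativistic ground states remain unstable for small $M>0$ (Theorem~\ref{thm-unstable}).
\end{itemize}
The difference comes from the force which the wave exerts on states of negative energy. The electrostatic field repels them. The scalar field attracts them and binds infinitely many, and such a bound state grows when it loses energy by radiation.

Theorem~\ref{thm-stable} is proved in Section~\ref{sect-stable}. We reduce the eigenvalue problem to an equation for the perturbation of $\Phi$. The main step is a bound on this equation which is uniform in the nonrelativistic limit and holds across the embedded threshold. It uses multipliers of the kind found in \cite{PV,BDF,Dat}.

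Theorem~\ref{thm-unstable} is proved in Section~\ref{sect-unstable}. It is known that embedded eigenvalues of negative energy produce instability when the Fermi golden rule coefficient is nonzero \cite{Gri,CPV}. A similar mechanism drives the superradiant instability of black holes \cite{Det}, and a radiative instability of Dirac--Maxwell waves was suspected in \cite{Lisi}. In our problem there is no small coupling, and the nonvanishing has to be proved. We use the form of the threshold singularity known from quantum defect theory \cite{Sea} to show that stability would make a radiation amplitude vanish identically in the frequency. This amplitude is analytic, and at high frequency it can be computed and is not zero.

The results concern the linearized equations. Theorem~\ref{thm-stable} makes no claim about the full Dirac--Maxwell system, and Theorem~\ref{thm-unstable} does not cover scalar fields of arbitrary mass.

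\section{The Dirac equation with long-range self-interaction}\label{sect-model}

We set $\beta_0=I_4$ and $M=0$ for \eqref{dc}, and $\beta_0=\beta$ for \eqref{dkg}. We write $r=|x|$, $\sigma_r=\bm\sigma\cdot x/r$, and $G_M(x)=e^{-Mr}/(4\pi r)$. Inner products are antilinear in the first argument, and $\norm{\cdot}$ is the $L^2$ norm.

\subsection{Solitary waves}

A \emph{spherically symmetric solitary wave} is a solution $(\phi(x)e^{-\jj\omega t},\Phi(x))$ with $\phi\in H^1\setminus\{0\}$ and
\begin{equation}\label{sw}
\phi=\begin{bmatrix}v(r)\bm n\\\jj u(r)\sigma_r\bm n\end{bmatrix},\qquad
\omega\phi=D_m\phi-\Phi\beta_0\phi,\qquad\Phi=G_M*(\phi^*\beta_0\phi).
\end{equation}
Here $v,u$ are real and $\bm n\in\C^2$ is a unit vector. After a rotation, $\bm n=(1,0)$.

\begin{lemma}\label{lemma-tail}
Let \eqref{sw} be a solitary wave of \eqref{dkg} with $M=0$ and $\omega\in(0,m)$. Let $\varkappa=\sqrt{m^2-\omega^2}$.
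\begin{enumerate}
\item The functions $v$, $u/r$, and $\Phi$ are real-analytic on $\R^3$. All derivatives of $\phi$ are $O(e^{-\varkappa'r})$ for each $\varkappa'<\varkappa$. The functions $v(r),u(r)$ extend holomorphically, with exponential decay, to a half-strip $\Re r>1$, $|\Im r|<\delta_1$.
\item $\Phi=q/r+O(e^{-\varkappa r})$ as $r\to\infty$, with $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Analyticity follows from elliptic regularity. The radial equations are
\begin{equation}\label{radial-sw}
v'=-(\omega+m-\Phi)u,\qquad u'=-\tfrac2ru+(\omega-m+\Phi)v,\qquad\Phi''+\tfrac2r\Phi'=u^2-v^2 .
\end{equation}
The matrix of the linear system for $(v,u)$ tends to a matrix with eigenvalues $\pm\varkappa$, which gives the decay. For $r\ge1$, \eqref{radial-sw} is a polynomial system with bounded coefficients and a bounded solution. So the solution extends to complex discs of a fixed radius, where Gronwall's inequality bounds $(v,u)$ by its value at the center.

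The expansion of $\Phi$ holds with $4\pi q=\int\phi^*\beta\phi$. The virial identity gives
\[
\langle\phi,-\jj\bm\alpha\cdot\nabla\phi\rangle=-\int(x\cdot\nabla\Phi)\,\phi^*\beta\phi=\tfrac12\norm{\nabla\Phi}^2 .
\]
Pairing \eqref{sw} with $\phi$, we get $4\pi mq=\omega\norm\phi^2+\frac12\norm{\nabla\Phi}^2>0$.
\end{proof}

Let $Q$ be the positive radial solution of the Choquard equation. We write
\[
V_\infty=G_0*Q^2,\qquad h_\infty=-\Delta+1-V_\infty,\qquad h_\infty Q=0,\qquad L_+f=h_\infty f-2Q\,G_0*(Qf).
\]
The operator $h_\infty$ is nonnegative and $0$ is its simple isolated eigenvalue. We use two known facts. First, $Q$ minimizes the energy at fixed $L^2$ norm \cite{Lieb}, so $L_+\ge0$ on $Q^\perp$. Second, $\ker L_+$ is spanned by $\p_1Q,\p_2Q,\p_3Q$ \cite{Len}.

For $\omega<m$ we introduce the scaling
\begin{equation}\label{scaling}
\epsilon=\sqrt{2m(m-\omega)},\qquad c=\frac{2m}\epsilon,\qquad
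\phi(x)=\frac{\epsilon^2}{\sqrt{2m}}\varphi(\epsilon x),\qquad\Phi(x)=\frac{\epsilon^2}{2m}V(\epsilon x).
\end{equation}
The next lemma follows the construction in \cite{CS}. We call its solutions \emph{ground states}.

\begin{lemma}\label{lemma-sw}
For $c^{-2}$ and $M/\epsilon$ small, each of the systems \eqref{dc}, \eqref{dkg} has a solitary wave \eqref{sw} such that $(\varphi,V)\in H^2\times L^\infty$ depends continuously on $(c^{-2},M/\epsilon)$ and tends to $((Q\bm n,0),V_\infty)$ as these parameters tend to zero. Uniformly in the parameters, $|\varphi|+|\nabla\varphi|\le Ce^{-r/2}$.
\end{lemma}

\begin{proof}
Write $\varphi=(\varphi_1,c^{-1}\varphi_2)$ and $\mathsf p=-\jj\bm\sigma\cdot\nabla$. With the upper signs for \eqref{dc}, the equations become
\[
(1-V)\varphi_1+\mathsf p\varphi_2=0,\qquad\mathsf p\varphi_1-\varphi_2+c^{-2}(1\mp V)\varphi_2=0,\qquad
V=G_{M/\epsilon}*(|\varphi_1|^2\pm c^{-2}|\varphi_2|^2).
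\]
On spinors of the form \eqref{sw} they define a $C^1$ map $H^1\to L^2$, continuous in the parameters together with its derivative. At zero parameters there is the solution $(Q\bm n,\mathsf pQ\bm n)$. The derivative there is a compact perturbation of the invertible operator $\left[\begin{smallmatrix}1&\mathsf p\\\mathsf p&-1\end{smallmatrix}\right]$. It is injective because $L_+$ has no radial kernel. So the implicit function theorem applies, and elliptic regularity gives continuity in higher Sobolev norms. Outside a fixed ball the system is a uniformly small perturbation of a Dirac equation with mass $1$ and energy $0$, which gives the decay.
\end{proof}

\subsection{Spectrum of the linearization operator}

Let $H=D_m-\Phi\beta_0$. For the perturbed solution $((\phi+\zeta)e^{-\jj\omega t},\Phi+\vartheta)$, the linearized equations are
\[
\jj\p_t\zeta=(H-\omega)\zeta-\vartheta\beta_0\phi,\qquad
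(\iota\p_t^2-\Delta+M^2)\vartheta=2\Re(\phi^*\beta_0\zeta),
\]
with $\iota=0$ for \eqref{dc} and $\iota=1$ for \eqref{dkg}. Let $\bfA$ be the complexification of the real-linear generator of this evolution. It acts on $\zeta\in L^2$ for \eqref{dc}, and on $(\zeta,\vartheta,\p_t\vartheta)\in L^2\times H^1\times L^2$ for \eqref{dkg}.

The terms containing $\phi$ are relatively compact, so the spectrum of $\bfA$ off $\jj\R$ consists of isolated eigenvalues of finite multiplicity. Substitute $\zeta=ae^{-\jj\Lambda t}+be^{\jj\bar\Lambda t}$ and $\vartheta=2\Re(\eta e^{-\jj\Lambda t})$. Then $\lambda=-\jj\Lambda$ is an eigenvalue exactly when
\begin{equation}\label{ev}
(H-\omega-\Lambda)a=\eta\beta_0\phi,\quad
(H-\omega+\bar\Lambda)b=\bar\eta\beta_0\phi,\quad
(-\Delta+M^2-\iota\Lambda^2)\eta=\phi^*\beta_0a+b^*\beta_0\phi
\end{equation}
has a nonzero solution with $a,b\in H^1$, and with $\eta\in\dot H^1$ for \eqref{dc} or $\eta\in H^2$ for \eqref{dkg}. Note that $\Re\lambda=\Im\Lambda$.

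\begin{theorem}\label{thm-stable}
There is $\omega_0<m$ such that for every $\omega\in(\omega_0,m)$ the ground state of the Dirac--Coulomb system \eqref{dc} is spectrally stable: $\sigma(\bfA)\subset\jj\R$.
\end{theorem}

\begin{theorem}\label{thm-unstable}
Consider the Dirac--Klein--Gordon system \eqref{dkg}.
\begin{enumerate}
\item Let $M=0$, and let \eqref{sw} be any solitary wave with $\omega\in(0,m)$. For every sufficiently large integer $l$, the operator $\bfA$ has eigenvalues $\lambda_{l,n}$ with
\[
\Re\lambda_{l,n}>0,\qquad\lim_{n\to\infty}\lambda_{l,n}=-\jj(m+\omega),
\]
whose eigenfunctions have a scalar component of angular momentum $l$. The numbers $\bar\lambda_{l,n}$ are eigenvalues as well.
\item There is $\omega_0<m$ with the following property. For every $\omega\in(\omega_0,m)$ and $N\ge1$ there is $M_0>0$ such that, for $0\le M<M_0$, the linearization at the ground state has at least $N$ eigenvalues with positive real part.
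\end{enumerate}
\end{theorem}

\begin{remark}
The bi-frequency waves obtained from these solitary waves by the action of $\mathbf{SU}(1,1)$ are linearly unstable too, since the symmetry acts by bounded invertible real-linear maps. The unstable eigenvalues in Theorem~\ref{thm-unstable} are not the eigenvalues $\pm2\omega\jj$, which the symmetry protects.
\end{remark}

\section{Proof of Theorem~\ref{thm-stable}}\label{sect-stable}

\subsection{Reduction to an equation for the field}

After the scaling \eqref{scaling}, and with $\Lambda$ rescaled by a positive factor, \eqref{ev} reads
\begin{equation}\label{ev-c}
(h-\Lambda)a=\eta\varphi,\qquad(h+\bar\Lambda)b=\bar\eta\varphi,\qquad-\Delta\eta=\varphi^*a+b^*\varphi,
\end{equation}
where
\[
h=-\jj c\,\bm\alpha\cdot\nabla+\tfrac{c^2}2(\beta-1)+1-V,\qquad h\varphi=0 .
\]
We have to show that for large $c$ there is no nonzero solution with $\Im\Lambda\ne0$. Such a solution has $\eta\ne0$, and we normalize $\norm{\nabla\eta}=1$. Pairing the last equation with $\eta$ gives
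\begin{equation}\label{pairing}
1=\langle\eta\varphi,a\rangle+\langle b,\bar\eta\varphi\rangle .
\end{equation}

In this section, implicit constants do not depend on $c$, and $o(1)$ refers to $c\to\infty$. Let $w=(1+r)^{-1}$. The density $|\varphi|^2$ is radial, so Newton's theorem and Lemma~\ref{lemma-sw} give
\begin{equation}\label{V}
0<V\lesssim w,\qquad0\le-V'\lesssim w^2,\qquad-V'\gtrsim w^2\ \text{ for }r\ge1 .
\end{equation}

Since $V$ is uniformly bounded, $\sigma(h)\subset(-\infty,-c^2+C]\cup[-C,\infty)$. For nonreal $z$, the resolvent $(h-z)^{-1}$ converges in norm to $(h_\infty-z)^{-1}I_2\oplus0$; see \cite[Section~6.1]{Tha} and use $V\to V_\infty$ in $L^\infty$. Hence, for some $\delta_0>0$ and large $c$, the spectrum of $h$ in $(-c^2+C,\delta_0)$ has total multiplicity two. The spinors \eqref{sw} with $\bm n\in\C^2$ arbitrary lie in $\ker h$, so they account for all of it. Let $P_-,P_0,P_+$ be the spectral projections of $h$ onto $(-\infty,-c^2+C]$, $\{0\}$, and $[\delta_0,\infty)$.

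Let $\mathcal H=\dot H^1(\R^3,\C)$, and let $\mathcal C$ be complex conjugation in $\mathcal H$. Define the compact operator $B:\mathcal H\to L^2$ by $B\eta=\eta\varphi$, so that $B^*f=G_0*(\varphi^*f)$. Two spinors \eqref{sw} with orthogonal vectors $\bm n$ are orthogonal at every point. Hence $P_0B\eta=s\varphi$ and $P_0B\bar\eta=\bar s\varphi$ for some $s\in\C$. It follows that $P_0a=-s\varphi/\Lambda$ and $P_0b=\bar s\varphi/\bar\Lambda$. These components cancel in $\varphi^*a+b^*\varphi$, and so also in \eqref{pairing}. Therefore
\begin{equation}\label{Pi}
\eta=\Pi(\Lambda)\eta,\qquad\Pi(\Lambda)=T(\Lambda)+\mathcal CT(-\bar\Lambda)\mathcal C,\qquad T(z)=B^*(h-z)^{-1}(1-P_0)B .
\end{equation}
For $|\Lambda|\le\delta_0/2$, the function $\Pi$ is holomorphic and converges uniformly in norm to
\[
\Pi_\infty(\Lambda)=2B_\infty^*h_\infty(h_\infty^2-\Lambda^2)^{-1}P^\perp B_\infty .
\]
Here $B_\infty\eta=\eta Q$, and $P^\perp$ is the projection onto $Q^\perp$.

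\begin{lemma}\label{lemma-limit}
One has $0\le\Pi_\infty(0)\le1$, and $\dim\ker(1-\Pi_\infty(0))=3$.
\end{lemma}

\begin{proof}
Let $S=h_\infty^{-1/2}P^\perp B_\infty$. Then $\Pi_\infty(0)=2S^*S$, while on $Q^\perp$ we have $h_\infty^{-1/2}P^\perp L_+h_\infty^{-1/2}=1-2SS^*$. This gives the inequalities.

It remains to find all $f\perp Q$ with $L_+f=sQ$. Pair this equation with $Q_1=2Q+x\cdot\nabla Q$. Since $L_+Q_1=-2Q$ and $\langle Q_1,Q\rangle=\frac12\norm Q^2$, we get $s=0$. So $f$ is a combination of the $\p_jQ$.
\end{proof}

\subsection{Absence of large eigenvalues}

\begin{lemma}\label{lemma-large}
There are $R$ and $c_0$ such that, for $c\ge c_0$, $z\notin\R$, $|z|\ge R$, and $\eta\in\mathcal H$,
\[
|\langle\eta\varphi,(h-z)^{-1}\eta\varphi\rangle|\le\tfrac14\norm{\nabla\eta}^2 .
\]
\end{lemma}

\begin{proof}
Let $\norm{\nabla\eta}=1$, $f=\eta\varphi$, and $U=(h-z)^{-1}f\in H^2$. The Sobolev inequality gives $\norm{f/w}+\norm{\nabla f/w}\lesssim1$. The claim is clear if $\operatorname{dist}(z,\sigma(h))\ge K$, with $K$ a large constant which we now fix. So assume that this distance is less than $K$, and put
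\[
E=z+\tfrac{c^2}2-1,\qquad g=|\Re E|/c^2,\qquad W=E+V,\qquad D=-\jj c\,\bm\alpha\cdot\nabla+\tfrac{c^2}2\beta .
\]
Then $|\Im E|\le K$ and $g\ge1/4$.

\smallskip\noindent\emph{A second order equation.}
Applying $c^{-2}(D+W)$ to $(D-W)U=f$, we get
\begin{equation}\label{helm}
-\Delta U-\mathcal PU=G:=F+\jj\mathcal SU-\jj c^{-1}(\bm\alpha\cdot\nabla V)U,
\end{equation}
where
\[
\mathcal P+\jj\mathcal S=\frac{W^2}{c^2}-\frac{c^2}4,\qquad F=c^{-2}(D+W)f,\qquad\norm{F/w}\lesssim g .
\]
The functions $\mathcal P,\mathcal S$ are real and radial, and $\mathcal P'=2c^{-2}(\Re W)V'$. Let $\mathcal P_\infty=c^2(g^2-\frac14)-c^{-2}(\Im E)^2$ be the limit of $\mathcal P$ at infinity. By \eqref{V},
\[
|\mathcal P-\mathcal P_\infty|\lesssim g,\qquad|\mathcal P'|\lesssim gw^2,\qquad\mathcal S_0:=\sup|\mathcal S|\lesssim g|\Im E| .
\]

Let $L\ge1$ be a parameter on which the implicit constants do not depend, and put $k^2=\max(\mathcal P_\infty,Lg)$. From $|\Im E|\norm U^2\le|\langle f,U\rangle|$ we get $\mathcal S_0\norm U^2\lesssim g\norm{wU}$. Pairing \eqref{helm} with $U$ gives $\norm{\nabla U}^2\lesssim k^2\norm U^2+g\norm{wU}$. Since $\mathcal S_0\lesssim k^2$, these two bounds yield
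\begin{equation}\label{dissip}
\mathcal S_0\norm U\norm{\nabla U}\lesssim kg\norm{wU}.
\end{equation}

\smallskip\noindent\emph{The multiplier.}
Let $\tilde U=rU$ and $\tilde G=rG$, regarded as functions in $L^2(\R_+\times S^2)$. Then
\[
-\tilde U''-r^{-2}\Delta_{S^2}\tilde U-\mathcal P\tilde U=\tilde G,\qquad\norm{\tilde U'}\le\norm{\nabla U}.
\]
Let $\varrho=rw$, so that $\varrho'=w^2$ and $\varrho'''=6w^4$. For $\theta\in\{0,1\}$, pair the equation with $2\varrho\tilde U'+\theta w^2\tilde U$ and integrate by parts. The angular term is $\int(2\varrho/r-(1-\theta)w^2)r^{-2}|\nabla_{S^2}\tilde U|^2\ge0$. Dropping it and using \eqref{dissip}, we obtain
\begin{equation}\label{mult}
\int(1+\theta)w^2|\tilde U'|^2+\big[(1-\theta)w^2\mathcal P+\varrho\mathcal P'-3\theta w^4\big]|\tilde U|^2
\lesssim gX+kg\norm{wU}+c^{-1}X^2,
\end{equation}
where $X=\norm{w\tilde U'}+\norm{wU}$. There are three cases.

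\smallskip\noindent\emph{Case 1: $\mathcal P_\infty\ge Lg$.}
Take $\theta=0$. For large $L$ the square bracket is at least $k^2w^2/2$, so \eqref{mult} gives $\norm{wU}\lesssim g/k$. If $g\le1$, then $g/k\le L^{-1/2}$. If $g\ge1$, then $k^2\ge c^2g^2/2$. Thus
\[
|\langle f,U\rangle|\lesssim\norm{wU}\lesssim L^{-1/2}+c^{-1}.
\]
We fix $L$ so large that this proves the claim for large $c$.

\smallskip\noindent\emph{Case 2: $\mathcal P_\infty<Lg$ and $\Re E>0$.}
Then $\Re E\le c^2/2+CL$, and so $|z|\lesssim L$. This case is excluded by the choice of $R$.

\smallskip\noindent\emph{Case 3: $\mathcal P_\infty<Lg$ and $\Re E<0$.}
This case contains the embedded threshold. For large $c$ we have $g\le1$ and $k^2\le L$. Both $\Re W$ and $V'$ are nonpositive. Hence $\mathcal P'\ge0$, and $\varrho\mathcal P'\gtrsim w^2$ for $r\ge1$. Since $\tilde U(0)=0$,
\[
3\int w^4|\tilde U|^2=2\Re\int w^3\,\tilde U^*\tilde U',\qquad\text{hence}\qquad\int w^2|\tilde U'|^2\ge\frac94\int w^4|\tilde U|^2 .
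\]
So for $\theta=1$ the left side of \eqref{mult} is $\gtrsim X^2$, and we get $\norm{wU}\lesssim L^{1/2}$.

Finally, $h\varphi=0$ implies $hf=-\jj c(\bm\alpha\cdot\nabla\eta)\varphi$, so $\norm{hf/w}\lesssim c$. In this case $|z|\ge c^2/2$, and therefore
\[
|\langle f,U\rangle|=|z|^{-1}\big|\langle hf,U\rangle-\norm f^2\big|\lesssim L^{1/2}c^{-1}.\qedhere
\]
\end{proof}

Apply the lemma to $(\Lambda,\eta)$ and to $(-\bar\Lambda,\bar\eta)$. By \eqref{pairing}, every nonreal $\Lambda$ in \eqref{ev-c} satisfies $|\Lambda|<R$.

\subsection{Absence of eigenvalues near the origin}

Let $e_j=\p_jV$ and $\mathcal K=\operatorname{span}(e_1,e_2,e_3)\subset\mathcal H$. Differentiating $h\varphi=0$ gives $Be_j=h\p_j\varphi$, and $\p_j\varphi\perp\ker h$ by parity. Hence
\[
\Pi(0)e_j=G_0*\p_j|\varphi|^2=e_j,\qquad
\langle e_i,\Pi'(0)e_j\rangle_{\mathcal H}=2\jj\Im\langle\p_i\varphi,\p_j\varphi\rangle=0 .
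\]
The last equality follows by integrating by parts twice.

The operator $\Pi(0)$ is selfadjoint. By Lemma~\ref{lemma-limit} and the convergence of $\Pi$ and $e_j$, the restriction of $1-\Pi(0)$ to $\mathcal K^\perp$ has a uniformly bounded inverse. Also $\Pi'(0)=o(1)$, since $\Pi_\infty$ is even. So in the decomposition $\mathcal K\oplus\mathcal K^\perp$, with the basis $e_j$ in $\mathcal K$,
\[
1-\Pi(\Lambda)=\begin{bmatrix}-\Lambda^2\big(\mathcal N+o(1)+O(\Lambda)\big)&\Lambda\big(o(1)+O(\Lambda)\big)\\
\Lambda\big(o(1)+O(\Lambda)\big)&1-\Pi(0)+O(\Lambda)\end{bmatrix}.
\]
Here $\mathcal N_{ij}=2\langle\p_iQ,h_\infty^{-1}\p_jQ\rangle$ is positive definite. The Schur complement of the lower right block is $-\Lambda^2(\mathcal N+o(1)+O(\Lambda))$. Thus there is $r_0>0$, independent of large $c$, such that \eqref{Pi} has no nonzero solution with $0<|\Lambda|\le r_0$.

\subsection{The intermediate region}

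Suppose that, for a sequence $c\to\infty$, \eqref{ev-c} has solutions with $\Im\Lambda\ne0$ and $r_0\le|\Lambda|\le R$. Substituting the first two equations into \eqref{pairing} gives
\[
1=\langle a,ha\rangle+\langle b,hb\rangle-\bar\Lambda(\norm a^2-\norm b^2).
\]
The imaginary part shows that $\norm a=\norm b$. Hence $\langle a,ha\rangle+\langle b,hb\rangle=1$. Define
\[
\xi=h^{1/2}P_+(a,b),\qquad\xi_0=h^{-1/2}P_+(\eta\varphi,\bar\eta\varphi),
\]
with the operators acting on each component. As $\Lambda$ is bounded, the range of $P_-$ contributes $O(c^{-2})$ to each of the three quantities below. The last identity, \eqref{pairing}, and Lemma~\ref{lemma-limit} give, respectively,
\[
\norm\xi^2=1+o(1),\qquad\Re\langle\xi_0,\xi\rangle=1+o(1),\qquad
\norm{\xi_0}^2=\langle\eta,\Pi(0)\eta\rangle_{\mathcal H}+o(1)\le1+o(1).
\]
Therefore $\norm{\xi-\xi_0}\to0$ and $\norm{\xi_0}\to1$.

On the other hand, \eqref{ev-c} says that $\xi-\xi_0=\operatorname{diag}(\Lambda,-\bar\Lambda)h^{-1}\xi$. Since $|\Lambda|\ge r_0$, we get $h^{-1}\xi\to0$, and then $h^{-1}\xi_0\to0$. But $h^{1/2}\xi_0$ is bounded, so
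\[
\norm{\xi_0}\le\norm{h^{-1}\xi_0}^{1/3}\norm{h^{1/2}\xi_0}^{2/3}\to0 .
\]
This contradiction completes the proof of Theorem~\ref{thm-stable}.

\section{Proof of Theorem~\ref{thm-unstable}}\label{sect-unstable}

Until Section~\ref{sect-massive} we fix a solitary wave of \eqref{dkg} with $M=0$ and $\omega\in(0,m)$. We set $\Lambda_*=m+\omega$ and $\delta=\varkappa/10$. Auxiliary notation from Section~\ref{sect-stable} is not kept.

\subsection{Radial reduction and behavior at infinity}

For $f:\R_+\to\C^2$ and $\Omega:S^2\to\C^2$, write $[f,\Omega]=r^{-1}(f_1\Omega,\jj f_2\sigma_r\Omega)$. Let $\bm L=-\jj x\times\nabla$. If $(1+\bm\sigma\cdot\bm L)\Omega=k\Omega$, then $H[f,\Omega]=[h_kf,\Omega]$, where
\[
h_k=d_k+(m-\Phi)\sigma_3,\qquad d_k=\begin{bmatrix}0&\p_r+k/r\\-\p_r+k/r&0\end{bmatrix}.
\]

Let $l\ge3$ and $Y=(x_1-\jj x_2)^l/r^l$. The spinor $\bar Y\bm n$ has $k=l+1$. The spinor $Y\bm n$ is the sum of
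\[
\Omega_{l+1}=\frac{\bm\sigma\cdot\bm L+l+1}{2l+1}Y\bm n,\qquad\Omega_{-l}=\frac{l-\bm\sigma\cdot\bm L}{2l+1}Y\bm n,
\]
which have $k=l+1$ and $k=-l$. Since $L_3Y=-lY$, we have $\bm n^*\Omega_k=c_kY$ with $c_{l+1}=1/(2l+1)$ and $c_{-l}=2l/(2l+1)$.

We look for solutions of \eqref{ev} in the form
\[
\eta=\frac{y(r)}rY,\qquad a=\sum_{k\in\{l+1,-l\}}[A_k,\Omega_k],\qquad b=[\bar B,\bar Y\bm n].
\]
Put $\bm w=(v,-u)$ and $\bm y=\big(y,\Lambda^{-1}(-y'+(l+1)y/r)\big)$. Then \eqref{ev} becomes
\begin{equation}\label{ode}
\begin{aligned}
(d_{l+1}-\Lambda)\bm y&=\Lambda^{-1}\Big(\bm w\cdot\big(B+\textstyle\sum_kc_kA_k\big),\,0\Big),\\
(h_k-\omega-\Lambda)A_k&=y\bm w,\qquad k\in\{l+1,-l\},\\
(h_{l+1}-\omega+\Lambda)B&=y\bm w .
\end{aligned}
\end{equation}
This is a first order system for $Z=(\bm y,A_{l+1},A_{-l},B)\in\C^8$.

Call a solution \emph{regular} if it tends to zero as $r\to0$. The system has a singularity of the first kind at the origin, with four positive and four negative exponents of modulus at least $l$. So the regular solutions form a four-dimensional space which depends holomorphically on $\Lambda\ne0$. A regular solution which decays exponentially at infinity gives an eigenfunction of $\bfA$.

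Define the flux $J(f)=\Im(\bar f_1f_2)$. If $(d_k+\mu\sigma_3-E)f=g$ with $\mu$ and $E$ real, then $J(f)'=\Im(\bar f\cdot g)$. The source terms in \eqref{ode} cancel when these identities are added. So every regular solution with real $\Lambda$ satisfies
\begin{equation}\label{flux}
\Lambda J(\bm y)+\sum_kc_kJ(A_k)+J(B)=0 .
\end{equation}

The \emph{decoupled system} is obtained from \eqref{ode} by dropping the right-hand sides and replacing $\Phi$ with $q/r$. By Lemma~\ref{lemma-tail}, the omitted coefficients are $O(e^{-9\delta r})$. For real $\Lambda\ge\Lambda_*$, the coefficient matrix of the decoupled system tends, as $r\to\infty$, to a matrix with spectrum in $\jj\R$. So there is a connected complex neighborhood $\mathcal O$ of $[\Lambda_*,\infty)$ in which its fundamental matrix and the inverse of that matrix are $O(e^{\delta r/2})$, locally uniformly in $\Lambda$. By variation of constants, each solution $Z$ of \eqref{ode} determines a unique solution $Z^\infty$ of the decoupled system with
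\begin{equation}\label{asympt}
Z-Z^\infty=O(e^{-7\delta r}),\qquad r\to\infty .
\end{equation}
The map $Z\mapsto Z^\infty$ is linear, and is holomorphic in $\Lambda\in\mathcal O$. We call a regular solution \emph{nonradiating} if $\bm y^\infty=A_{l+1}^\infty=A_{-l}^\infty=0$.

\subsection{Absence of nonradiating solutions}

Let $\varpi=(1+r)^{1/2}e^{\delta r}$. Norms in this subsection are taken in $L^2(\R_+)$.

\begin{lemma}\label{lemma-carleman}
Fix $s_1>0$ and a real $\mu\in W^{1,\infty}(\R_+)$. Let $E$ be real with $|E|$ large, and let $1\le|k|\le s_1|E|$. Suppose that $f(0)=0$ and $(d_k+\mu\sigma_3-E)f=g$. Then the following hold uniformly in $k$ and $E$.
\begin{enumerate}
\item If $\varpi f\in L^2$, then $\norm{\varpi f}\lesssim\norm{\varpi g}$.
\item Let $f^0\ne0$ be a real regular solution of $(d_k-E)f^0=0$. If $f/\varpi\in L^2$, then
\[
\inf_{C\in\C}\norm{(f-Cf^0)/\varpi}\lesssim\norm{g/\varpi}+|E|^{-1}\norm{f/\varpi}.
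\]
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\mu=0$. The function $\mathcal E=r|f|^2-2(k/E)\Re(\bar f_1f_2)$ satisfies
\[
\mathcal E'=|f|^2+O\big((1+r)|f||g|\big),\qquad\mathcal E\ge(r-s_1)|f|^2 .
\]
Let $\varrho=\exp(2\delta\max(r-2s_1,0))$ and integrate $(\varrho\mathcal E)'$ over $\R_+$. This gives $\int(1+r)\varrho|f|^2\lesssim\int(1+r)\varrho|f||g|$, which is Part~1.

For Part~2, take $\chi\in C_c^\infty(\R_+,\C^2)$ with $\int\chi\cdot f^0=0$. Let $F$ be the solution of $(d_k-E)F=\chi$ which vanishes for large $r$. Near $r=0$ its Wronskian with $f^0$ is zero, so $F$ is regular. By Part~1,
\[
\Big|\int f\cdot\chi\Big|=\Big|\int g\cdot F\Big|\lesssim\norm{g/\varpi}\norm{\varpi\chi}.
\]
Such $\chi$ are dense in the annihilator of $f^0$, and Part~2 follows by duality.

For general $\mu$, put $\theta=\mu/(2E)$. Since $d_k$ anticommutes with $\sigma_3$,
\[
e^{\theta\sigma_3}(d_k+\mu\sigma_3-E)e^{\theta\sigma_3}=d_k-E+O(|E|^{-1}),
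\]
where the error is multiplication by a bounded matrix. Apply the case $\mu=0$ to $e^{-\theta\sigma_3}f$.
\end{proof}

Let $\hat\jmath_l(x)=xj_l(x)$ be the Riccati--Bessel functions. For a radial Schwartz function $F$ on $\R^3$ and $s\in\R$, put
\[
\mathcal A[F](s)=\int_0^\infty F\big(\sqrt{s^2+z^2}\big)\cos\omega z\,dz .
\]
Let $U(r)=\int_r^\infty u$, and define
\[
I(s)=\mathcal A[v-\omega U](s)+s\,\mathcal A[u/r](s).
\]

\begin{lemma}\label{lemma-born}
There is $s_0>0$ with $I(s_0)\ne0$. Let $\Lambda=l/s_0$, and let
\[
B^0(r)=\big(\hat\jmath_l((\Lambda-\omega)r),\,-\hat\jmath_{l+1}((\Lambda-\omega)r)\big).
\]
As $l\to\infty$, the norms $\norm{B^0/\varpi}$ and $\norm{\hat\jmath_l(\Lambda\,\cdot)/\varpi}$ stay bounded, and
\[
\int_0^\infty\hat\jmath_l(\Lambda r)\,\bm w\cdot B^0\,dr\to\tfrac12I(s_0).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-tail}, $\mathcal A[v-\omega U]$ and $\mathcal A[u/r]$ are even real-analytic functions on $\R$. If $I$ vanished for $s>0$, it would vanish on $\R$, and its odd part would give $\mathcal A[u/r]=0$. Then the Fourier transform of $u/r$ would vanish on the plane $\xi_3=\omega$. This transform is radial and analytic, so we would get $u=0$, and then $v=0$ by \eqref{radial-sw}. Thus $s_0$ exists.

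Let $P_l$ be the Legendre polynomials and $\hat F(\xi)=\int e^{-\jj x\cdot\xi}F\,dx$. Expanding two plane waves in spherical harmonics gives
\[
\int_0^\infty\hat\jmath_l(pr)\hat\jmath_l(p'r)F\,dr
=\frac1{8\pi}\int_0^{2\sqrt{pp'}}\hat F\big(\sqrt{(p-p')^2+\tau^2}\big)\,P_l\Big(1-\frac{\tau^2}{2pp'}\Big)\,\tau\,d\tau .
\]
Since $|P_l|\le1$ on $[-1,1]$, the choice $p=p'$, $F=e^{-2\delta\sqrt{1+r^2}}$ proves the bounds.

Now let $p=\Lambda$ and $p'=\Lambda-\omega$. For $i=1,2$, put $f_i=\hat\jmath_{l+i-1}(pr)$ and $g_i=\hat\jmath_{l+i-1}(p'r)$. By the Mehler--Heine formula, $P_l(1-\tau^2/(2pp'))$ tends to the Bessel function $J_0(s_0\tau)$. Dominated convergence and Fourier inversion give
\begin{equation}\label{abel}
\int_0^\infty f_ig_iF\,dr\to\tfrac12\mathcal A[F](s_0),\qquad i=1,2 .
\end{equation}
The recurrence relations for $\hat\jmath_l$ imply
\[
(f_1g_2-f_2g_1)'=-\omega(f_1g_1+f_2g_2),\qquad(f_1g_1)'=\frac{2(l+1)}rf_1g_1-pf_2g_1-p'f_1g_2 .
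\]
Multiply the first identity by $U$ and the second by $u/p$, and integrate by parts. By \eqref{abel},
\[
\int u(f_1g_2-f_2g_1)\to-\omega\mathcal A[U](s_0),\qquad\int u(f_1g_2+f_2g_1)\to s_0\mathcal A[u/r](s_0).
\]
The integral in the lemma equals $\int vf_1g_1+uf_1g_2$, so it has the stated limit.
\end{proof}

\begin{lemma}\label{lemma-radiates}
For every sufficiently large $l$, the set of $\Lambda\in\mathcal O$ for which \eqref{ode} has a nonzero nonradiating solution is discrete in $\mathcal O$.
\end{lemma}

\begin{proof}
Locally, this set is the common zero set of the $4\times4$ minors of a holomorphic $6\times4$ matrix. Since $\mathcal O$ is connected, it is enough to find one point outside the set. We take $\Lambda=l/s_0$.

Let $Z\ne0$ be nonradiating. By \eqref{asympt}, the functions $\varpi\bm y$, $\varpi A_k$, and $B/\varpi$ are in $L^2$. The function $\varpi^2\bm w$ is bounded. So Lemma~\ref{lemma-carleman}(1) gives
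\[
\norm{\varpi A_k}\lesssim\norm{\varpi\bm y}\lesssim\Lambda^{-1}\Big(\norm{B/\varpi}+\sum_k\norm{\varpi A_k}\Big).
\]
For large $l$ this forces $B\ne0$. We normalize $\norm{B/\varpi}=1$, and then $\varpi\bm y$ and $\varpi A_k$ are $O(\Lambda^{-1})$ in $L^2$.

The function $B^0$ is a regular solution of $(d_{l+1}-\omega+\Lambda)B^0=0$. By Lemma~\ref{lemma-carleman}(2), there is $C\in\C$ with $\norm{(B-CB^0)/\varpi}\lesssim\Lambda^{-1}$. Since $\norm{B^0/\varpi}$ is bounded, $|C|\gtrsim1$.

The first equation in \eqref{ode} means that $-y''+l(l+1)r^{-2}y-\Lambda^2y=\bm w\cdot(B+\sum c_kA_k)$. As $y$ is regular and decays exponentially, the right-hand side is orthogonal to $\hat\jmath_l(\Lambda r)$. Therefore
\[
C\int_0^\infty\hat\jmath_l(\Lambda r)\,\bm w\cdot B^0\,dr=O(\Lambda^{-1}).
\]
For large $l$ this contradicts Lemma~\ref{lemma-born}.
\end{proof}

\subsection{Eigenvalues near the embedded threshold}

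Fix $l$ so large that Lemma~\ref{lemma-radiates} holds and the number $\gamma=\sqrt{(l+1)^2+q^2}$ satisfies $0<2\gamma-2(l+1)<1$. In particular, $2\gamma$ is not an integer. From now on $\Lambda$ is close to $\Lambda_*$.

\smallskip\noindent{\bf Outgoing solutions.}
The first three blocks of the decoupled system have masses $0,m,m$ and energies $\Lambda$, $\omega+\Lambda$, $\omega+\Lambda$. At $\Lambda=\Lambda_*$ each energy exceeds the corresponding mass, because $\omega>0$. So each of these blocks has an outgoing solution, holomorphic in $\Lambda$. It behaves like $e^{\jj pr}$ times a power of $r$, with $p=\sqrt{(\text{energy})^2-(\text{mass})^2}$. It decays exponentially for $\Im\Lambda>0$, and it has $J<0$ for real $\Lambda$.

Require $\bm y^\infty,A_{l+1}^\infty,A_{-l}^\infty$ to be multiples of these solutions. This imposes three holomorphic linear conditions on a four-dimensional space. So there is a holomorphic family $Z(\Lambda)\not\equiv0$ of regular solutions which satisfies them.

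In a punctured neighborhood of $\Lambda_*$ we have $Z(\Lambda)\ne0$, and by Lemma~\ref{lemma-radiates} one of the three outgoing components is nonzero. Letting $r\to\infty$ in \eqref{flux}, we conclude that
\begin{equation}\label{positive}
J(B^\infty)>0\qquad\text{for real }\Lambda\ne\Lambda_*\text{ close to }\Lambda_* .
\end{equation}
It remains to find $\Lambda$ with $\Im\Lambda>0$ for which $B^\infty$ decays exponentially.

\smallskip\noindent{\bf The Coulomb block.}
Let $k=l+1$ and $E=\omega-\Lambda$, which is close to $-m$. The equation for $B^\infty$ is
\[
f'=\Big(\frac{k\sigma_3+q\sigma_1}r-m\sigma_1-\jj E\sigma_2\Big)f .
\]
A constant rotation of $\R^2$ turns $k\sigma_3+q\sigma_1$ into $\gamma\sigma_3$ and preserves $J$. In the new components $(g_1,g_2)$, with $\mathcal W=\gamma/r-mq/\gamma$,
\[
g_1'=\mathcal Wg_1-(E+mk/\gamma)g_2,\qquad g_2'=-\mathcal Wg_2+(E-mk/\gamma)g_1 .
\]
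Since $k<\gamma$, the coefficient $E+mk/\gamma$ is close to a negative number. Thus $g_1$ determines $g_2$, and
\[
-g_1''+\Big(\frac{\gamma(\gamma-1)}{r^2}-\frac{2mq}r\Big)g_1=(E^2-m^2)g_1 .
\]

This equation has Frobenius solutions $F_+=r^\gamma(1+\dots)$ and $F_-=r^{1-\gamma}(1+\dots)$. They are entire in $E$, real for real $E$, and have Wronskian $F_-F_+'-F_+F_-'=2\gamma-1$. For real $\Lambda$, the flux $J(B^\infty)$ is a positive multiple of $\Im(\bar g_1g_1')$. So \eqref{positive} shows that $g_1$ is proportional to $F_-+\mathfrak m(\Lambda)F_+$, where $\mathfrak m$ is meromorphic near $\Lambda_*$ and
\begin{equation}\label{Im-m}
\Im\mathfrak m(\Lambda)>0\qquad\text{for real }\Lambda\ne\Lambda_* .
\end{equation}

Introduce the parameter $\nu$ by
\[
\Lambda=\omega+m\sqrt{1-q^2/\nu^2},\qquad|\nu|\gg1,\quad|\arg\nu|<\pi/4 .
\]
Then $\Im\nu>0$ implies $\Im\Lambda>0$, and $\mathfrak m$ has a convergent Laurent expansion in $1/\nu$. Because $q>0$, the exponentially decaying solution is the Whittaker function $W_{\nu,\gamma-1/2}(2mqr/\nu)$. By the connection formula \cite[13.14.33]{DLMF}, it is proportional to $F_-+\mathfrak m_0F_+$ with
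\[
\mathfrak m_0=\Big(\frac{2mq}\nu\Big)^{2\gamma-1}\frac{\Gamma(1-2\gamma)\Gamma(\gamma-\nu)}{\Gamma(2\gamma-1)\Gamma(1-\gamma-\nu)}
=-C_1\Theta(\nu)\big(\cot2\pi\gamma+\cot\pi(\nu-\gamma)\big).
\]
The second form comes from the reflection formula, with
\[
C_1=\frac{\pi(2mq)^{2\gamma-1}}{\Gamma(2\gamma)\Gamma(2\gamma-1)}>0,\qquad
\Theta(\nu)=\nu^{1-2\gamma}\frac{\Gamma(\nu+\gamma)}{\Gamma(\nu+1-\gamma)} .
\]
For nonreal $\nu$, the eigenvalue condition $\mathfrak m=\mathfrak m_0$ is therefore equivalent to
\begin{equation}\label{quant}
e^{2\pi\jj(\nu-\gamma)}=S(\nu):=\frac{\mathfrak m+(\cot2\pi\gamma-\jj)C_1\Theta}{\mathfrak m+(\cot2\pi\gamma+\jj)C_1\Theta}.
\end{equation}
For large real $\nu$ we have $\Theta>0$, so \eqref{Im-m} gives
\begin{equation}\label{S-less}
|S(\nu)|<1\qquad\text{for large real }\nu .
\end{equation}

\begin{lemma}\label{lemma-S}
There are $S_0\ne0$ and an integer $N\ge0$ such that $S(\nu)=S_0\nu^{-N}(1+O(1/\nu))$ as $\nu\to\infty$, $|\arg\nu|<\pi/4$.
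\end{lemma}

\begin{proof}
The function $\Theta$ has an asymptotic series $1+\sum_{j\ge1}\theta_j\nu^{-j}$ in this sector \cite[5.11.13]{DLMF}. We claim that the series diverges. If it converged, its sum $\tilde\Theta$ would satisfy the same recurrence as $\Theta$, namely
\[
\Theta(\nu+1)=(1+1/\nu)^{1-2\gamma}\,\frac{\nu+\gamma}{\nu+1-\gamma}\,\Theta(\nu).
\]
The ratio $\tilde\Theta/\Theta$ would be $1$-periodic and tend to $1$, so $\Theta=\tilde\Theta$ would be holomorphic near infinity. But $2\gamma$ is not an integer, so the continuation of $\Theta$ has poles at $-\gamma-j$ for all integers $j\ge0$. This proves the claim.

The expansion of $\mathfrak m$ converges. Hence both the numerator and the denominator in \eqref{quant} have nonzero asymptotic series. This gives the stated form of $S$, and $N\ge0$ by \eqref{S-less}.
\end{proof}

By Lemma~\ref{lemma-S} and the Cauchy estimates, $S'/S=O(1/\nu)$ in a smaller sector. So for large integers $n$ and a suitable constant $C$, the map
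\[
\nu\mapsto\gamma+n+\frac1{2\pi\jj}\log S(\nu)
\]
is a contraction of the disc $|\nu-n|\le C\log n$. Its fixed point $\nu_n$ solves \eqref{quant}.

Consider the function $\tau\mapsto\tau+(2\pi)^{-1}\log|S(\Re\nu_n+\jj\tau)|$ for $|\tau|\le C\log n$. It is increasing, it is negative at $\tau=0$ by \eqref{S-less}, and it vanishes at $\tau=\Im\nu_n$. Hence $\Im\nu_n>0$.

The corresponding values $\Lambda_n$ satisfy $\Im\Lambda_n>0$ and $\Lambda_n\to\Lambda_*$. All four components of $Z^\infty(\Lambda_n)$ decay exponentially. By \eqref{asympt}, so does the nonzero regular solution $Z(\Lambda_n)$. Thus $\lambda_{l,n}=-\jj\Lambda_n$ are eigenvalues of $\bfA$. Their complex conjugates are eigenvalues because $\bfA$ is a real operator. This proves Theorem~\ref{thm-unstable}(1).

\subsection{Scalar field of small mass}\label{sect-massive}

Fix $\omega$ so close to $m$ that Lemma~\ref{lemma-sw} applies, and let $\bfA_M$ be the linearization at the ground state with scalar mass $M$. As $M\to0$, both $\phi$ and $\Phi$ converge in $L^\infty$. So $\bfA_M-\bfA_0$ is a bounded operator on $L^2\times H^1\times L^2$ whose norm tends to zero.

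By Part~1, $\bfA_0$ has $N$ distinct isolated eigenvalues in the right half-plane. Surround them by disjoint small circles in that half-plane. The corresponding Riesz projections of $\bfA_M$ converge in norm to those of $\bfA_0$. Hence for small $M$ each circle encloses an eigenvalue of $\bfA_M$. This completes the proof of Theorem~\ref{thm-unstable}.

\end{document}
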